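\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Hil}{\mathscr{H}}

\begin{document}
\title[Property (T) and powers of alternating groups]{Property (T) and powers of alternating groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We show that $\SL_n(\Z[1/N])$, acting on the $n$th power of a module, keeps Kazhdan's property (T) when finitely many polynomial transvections are adjoined to it, provided that $n\ge3$ and that enough small primes divide $N$.

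    This leads to a short proof of the theorem of Bartholdi and Kassabov that superpolynomial powers of alternating groups are quotients of a single group with property (T).
\end{abstract}
\maketitle

\section{Introduction}
Kazhdan's property (T)~\cite{kazhdan} constrains all the finite quotients of a group at once: by an argument going back to Margulis~\cite{margulis}, their Cayley graphs are expanders. One would therefore like to know which families of finite groups are quotients of a single group with this property.

Alternating groups have been a difficult case. Kassabov~\cite{kassabov:alt} made them into expanders well before any group with property (T) was known to map onto infinitely many of them. The first such group was $\Aut(F_5)$, by results of Gilman~\cite{gilman} and of Kaluba, Nowak and Ozawa~\cite{kno}. Caprace and Kassabov~\cite{ck} then found others, consisting of automorphisms of polynomial rings.

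Direct powers are the natural next step, since very large powers of a non-abelian finite simple group need only few generators, as Hall showed in~\cite{hall}. For groups of Lie type, see the recent work of Lubotzky and Shomroni~\cite{ls}. For alternating groups, Bartholdi and Kassabov~\cite{bk} reached superpolynomial exponents. We give a simpler proof of their theorem, in a slightly more general form:

\begin{mainthm}[= Corollary~\ref{coro:main}]
    Let $d\ge2$ and $n\ge3$. Some group with property (T) admits all the groups
    \[
        \Alt(p^{nk}-1)^{\times p^{k^{d+1}}},\qquad p>(1+\sqrt d)^2\text{ prime},\quad k\ge1,
    \]
    as quotients.
\end{mainthm}

The main theorem of~\cite{bk} is this statement for $n=d+2$ and $p>3+d+4\sqrt{d-1}$. It is covered in full, because $(1+\sqrt d)^2=1+d+2\sqrt d$ and $\sqrt d\le2\sqrt{d-1}$.

The proof in~\cite{bk}, the only earlier one that we know, uses automorphisms of a free algebra over an operad, and obtains one alternating quotient from each suitable finite algebra. Two counting arguments show that most algebras have neither non-trivial subalgebras nor non-trivial automorphisms. The resulting actions are proved to be highly transitive, their images are identified by the classification of highly transitive groups, and they are told apart by recovering the algebra from the action.

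We avoid all these steps by giving separate generators separate jobs. Besides the linear group, two \emph{fixed} transvections generate the alternating group, as one sees by writing down a $3$-cycle. The other generators are \emph{arbitrary} transvections of degree $d$. Every choice of them gives a surjection. Different choices give different kernels, because the surjections agree on a subgroup that is already mapped onto the alternating group. So no choice has to be discarded, and we only have to count monomials. The proof of property (T) also needs less: Lagrange interpolation and a short computation with projections take the place of the theorems on nilpotent groups and on subspace arrangements that~\cite{bk} quotes from~\cite{ej,kassabov:t}.

\subsection{Property (T)}
The book~\cite{bhv} is a general reference. All our groups are countable and discrete. A sequence of unit vectors $(v_\nu)$ in a unitary representation $\Hil$ of $\Gamma$ is \emph{almost invariant} if $\|gv_\nu-v_\nu\|\to0$ for each $g\in\Gamma$. The group has \emph{property (T)} if such a sequence can exist only when the space $\Hil^\Gamma$ of fixed vectors is non-zero. This property passes to quotients. The one substantial result that we quote is classical, and is also used in~\cite{bk}:
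\begin{quote}
    \emph{For $n\ge3$ and $N\ge1$, the group $\SL_n(\Z[1/N])$ has property (T).}
\end{quote}
See~\cite{kazhdan} and~\cite[\S\S1.4, 1.7]{bhv}; it is also a special case of~\cite[Theorem~1.1]{ej}.

For a subgroup $A\le\Gamma$, let $P_A$ be the orthogonal projection onto $\Hil^A$, and put $Q_A=1-P_A$. If $A$ and $B$ commute elementwise, then $P_AP_B=P_BP_A=P_{\langle A,B\rangle}$. For every $v\in\Hil$ we have
\begin{equation}\label{eq:displacement}
    \|Q_Av\|\le\sup_{a\in A}\|av-v\|\le2\|Q_Av\|.
\end{equation}
The first inequality holds because the shortest vector in the closed convex hull of $Av$ is fixed by $A$, and the second because $av-v=(a-1)Q_Av$.

\subsection{Attributions}
The plan of enlarging $\SL_n(\Z[1/N])$ by transvections that carry about $k^{d+1}$ parameters is that of Bartholdi and Kassabov, and the proof of Theorem~\ref{thm:t} follows their reduction to a cycle of abelian subgroups. Transvections by polynomials in one variable, and angle estimates for them, come from Caprace and Kassabov~\cite{ck}, who also obtain Theorem~\ref{thm:alt} for prime fields, through multiple transitivity.

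The use of angles to prove property (T) is due to Dymara and Januszkiewicz~\cite{dj}, and was developed in~\cite{ej,kassabov:t}. We implement it by squaring a sum of projections, as is done for spin chains in~\cite{fnw}; compare also~\cite{ozawa}. Computing polynomials by commutators of transvections is in the spirit of Ben-Or and Cleve~\cite{bc}. Producing a $3$-cycle as a commutator is classical, and the last step in the proof of Corollary~\ref{coro:main} is Hall's criterion~\cite{hall}.

\section{Polynomial maps}
The integers $d\ge2$ and $n\ge3$ are fixed from now on. Let $V$ be a module over a commutative ring $R$.

\begin{definition}
    A map $f\colon V\to V$ has \emph{degree at most $d$} if for all $y,z\in V$ there are $v_0,\dots,v_d\in V$ such that $f(y+cz)=v_0+cv_1+\dots+c^dv_d$ for all $c\in R$.
\end{definition}

These maps form an $R$-module. If $c_0,\dots,c_d\in R$ have invertible pairwise differences, then each such map satisfies Lagrange's formula
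\begin{equation}\label{eq:lagrange}
    f(y+cz)=\sum_{j=0}^d r_jf(y+c_jz),\qquad\text{where }r_j=\prod_{\ell\ne j}\frac{c-c_\ell}{c_j-c_\ell}\in R.
\end{equation}

Denote the coordinates on $V^n$ by $x_0,\dots,x_{n-1}$, with indices read modulo $n$. If $h\colon V^n\to V$ does not depend on $x_i$, the \emph{transvection} $t_i(h)$ is the permutation of $V^n$ that adds $h$ to $x_i$ and keeps the other coordinates. Thus $t_i(h)t_i(h')=t_i(h+h')$. The group $\SL_n(R)$ also acts on $V^n$, its elementary matrices acting as the $t_i(cx_j)$.

We compose from right to left, and write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Let $i\ne j$, let $f\colon V\to V$ be any map, and let $g\colon V^n\to V$ depend on neither $x_i$ nor $x_j$. Then
\begin{equation}\label{eq:conj}
    t_i(f(x_j))^{t_j(g)}=t_i(f(x_j+g)).
\end{equation}
When $f$ is multiplication by $c\in R$, this reads
\begin{equation}\label{eq:comm}
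    [t_i(cx_j),t_j(g)]=t_i(cg),\qquad\text{or equivalently}\qquad t_j(g)^{t_i(cx_j)}=t_j(g)\,t_i(-cg).
\end{equation}
Finally, for a given $f$ all the $t_i(f(x_j))$ with $i\ne j$ are conjugate under $\SL_n(\Z)$: use a permutation matrix, correcting its determinant by a sign in a third coordinate.

\section{Groups of transvections}
Let $m$ be the least integer greater than $(1+\sqrt d)^2$, and take $R=\Z[1/(m-1)!]$. Then $1,\dots,m$ have invertible pairwise differences in $R$, and
\[
    \lambda=1-\sqrt{d/m}-\sqrt{1/m}
\]
is positive.

\begin{definition}
    Let $V$ be an $R$-module and $F$ a finite set of maps $V\to V$ of degree at most $d$. We denote by $\Gamma(V,F)$ the group of permutations of $V^n$ generated by the image $L$ of $\SL_n(R)$ and the transvections $t_0(f(x_1))$, for $f\in F$.
\end{definition}

\begin{thm}\label{thm:t}
    The group $\Gamma(V,F)$ has property (T).
\end{thm}

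\noindent A single estimate will handle all the non-commuting pairs of subgroups in the proof.

\begin{lemma}\label{lem:angle}
    Let $A,B$ be groups of unitary operators on $\Hil$, and let $1\le e<m$. Suppose that $M=\langle A^b:b\in B\rangle$ is abelian, and that there are $b_1,\dots,b_m\in B$ such that any $e+1$ terms of the list $A^{b_1},\dots,A^{b_m}$ generate $M$. Then
    \[
        Q_AQ_B+Q_BQ_A\ge-\varepsilon(Q_A+Q_B),\qquad\text{with }\varepsilon=\sqrt{e/m}.
    \]
\end{lemma}
\begin{proof}
    Both $A$ and $B$ preserve $\Hil^M$ and its orthogonal complement. On $\Hil^M$ the inequality is clear, since $Q_A=0$ there. We may thus assume $\Hil^M=0$.

    The projections $P_c=b_c^{-1}P_Ab_c$ onto the fixed spaces of the $A^{b_c}$ commute, and the product of any $e+1$ of them is $P_M=0$. Considering their joint eigenspaces, we get $P_1+\dots+P_m\le e$. For $w\in\Hil^B$ this gives
    \[
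        m\|P_Aw\|^2=\sum_{c=1}^m\|P_cw\|^2\le e\|w\|^2,
    \]
    so $|\langle u,w\rangle|\le\varepsilon\|u\|\|w\|$ for all $u\in\Hil^A$ and $w\in\Hil^B$. Hence, for every $v\in\Hil$,
    \[
        \|(P_A+P_B)v\|^2\le(1+\varepsilon)\bigl(\|P_Av\|^2+\|P_Bv\|^2\bigr)=(1+\varepsilon)\langle(P_A+P_B)v,v\rangle.
    \]
    It follows that $P_A+P_B\le1+\varepsilon$, that is, $Q_A+Q_B\ge1-\varepsilon$. Therefore $(Q_A+Q_B)^2\ge(1-\varepsilon)(Q_A+Q_B)$, and expanding the square proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
    Write $\Gamma=\Gamma(V,F)$, let $\overline F$ be the $R$-module spanned by $F$ and the identity map, and put
    \[
        G_0=\{t_0(f(x_1)):f\in\overline F\},\qquad G_i=\{t_i(cx_{i+1}):c\in R\}\quad\text{for }1\le i<n.
    \]
    The finite set $T=\{t_2(\pm f(x_1)):f\in F\}$ lies in $\Gamma$, and~\eqref{eq:comm} gives
    \[
        t_0(cf(x_1))=[t_0(cx_2),t_2(f(x_1))].
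    \]
    So each element of each $G_i$ is a product of at most $4|F|+1$ elements of $L\cup T$; in particular $G_i\le\Gamma$. Conversely, the $G_i$ generate $\Gamma$. Indeed, by~\eqref{eq:comm} they yield all elementary matrices, and these generate $\SL_n(R)$ because $R$ is Euclidean.

    Let $\Hil$ be a unitary representation of $\Gamma$ with $\Hil^\Gamma=0$. Set $Q_i=Q_{G_i}$ and $\Delta=Q_0+\dots+Q_{n-1}$. To bound $\Delta^2$ from below, we go through the pairs of distinct indices.
    \begin{enumerate}
        \item Take $A=G_0$, $B=G_1$ and $b_c=t_1(cx_2)$. By~\eqref{eq:conj},
        \[
            A^{b_c}=\{t_0(f(x_1+cx_2)):f\in\overline F\}\qquad\text{for }c\in R.
        \]
        These groups generate an abelian group. By~\eqref{eq:lagrange}, any $d+1$ of $A^{b_1},\dots,A^{b_m}$ already generate it. So Lemma~\ref{lem:angle} applies with $e=d$.

        \item For $1\le i<n$, take $A=G_{i+1}$, $B=G_i$ and $b_c=t_i(cx_{i+1})$; recall that $G_n=G_0$. We have $A=\{t_{i+1}(g):g\in E\}$ for an $R$-module $E$ of functions of $x_{i+2}$. By~\eqref{eq:comm},
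        \[
            A^{b_c}=\{t_{i+1}(g)\,t_i(-cg):g\in E\}\qquad\text{for }c\in R.
        \]
        These groups lie in the abelian group $\{t_{i+1}(g)\,t_i(h):g,h\in E\}$, and $A^{b_c},A^{b_{c'}}$ generate it whenever $c-c'$ is invertible. So Lemma~\ref{lem:angle} applies with $e=1$.

        \item In the remaining cases $G_i$ and $G_j$ involve disjoint pairs of coordinates. They commute, so $Q_iQ_j=Q_jQ_i\ge0$.
    \end{enumerate}
    Each index belongs to two of the pairs in (1) and (2), of which at most one has $e=d$. Adding the inequalities, we obtain
    \[
        \Delta^2=\Delta+\sum_{i<j}(Q_iQ_j+Q_jQ_i)\ge\lambda\Delta.
    \]
    The spectrum of the positive operator $\Delta$ thus misses $(0,\lambda)$. Its kernel is $\bigcap_i\Hil^{G_i}=\Hil^\Gamma=0$, so $\Delta\ge\lambda$.

    Suppose now that $(v_\nu)$ is an almost invariant sequence in $\Hil$. Then $Q_Lv_\nu\to0$: otherwise a subsequence of $(Q_Lv_\nu)$, once normalized, would be almost invariant for $L$ in $(\Hil^L)^\perp$, whereas $L$ has property (T). By~\eqref{eq:displacement}, $\|gv_\nu-v_\nu\|\to0$ uniformly for $g\in L\cup T$. By the bound $4|F|+1$ on lengths, the convergence is also uniform on each $G_i$. Using~\eqref{eq:displacement} again, we get $\langle\Delta v_\nu,v_\nu\rangle=\sum_i\|Q_iv_\nu\|^2\to0$, which contradicts $\Delta\ge\lambda$.
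\end{proof}

\section{Finite quotients}
We first show that, over a finite field, two transvections suffice to pass from the linear group to the alternating group. We use two elementary facts on permutations. If the supports of two permutations share exactly one point, their commutator is a $3$-cycle. If two finite sets $X,Y$ of size at least $3$ intersect, then $\Alt(X)$ and $\Alt(Y)$ generate $\Alt(X\cup Y)$.

\begin{thm}\label{thm:alt}
    Let $K=\F_p[\omega]$ be a finite field of odd characteristic $p$. The group $G$ of permutations of $K^n$ generated by $\SL_n(\F_p)$, $t_0(\omega x_1)$ and $t_0(x_1^2)$ is $\Alt(K^n\setminus0)$.
\end{thm}
\begin{proof}
    The group $G$ is generated by transvections fixing $0$. They have order dividing $p$, so they are even, and $G\le\Alt(K^n\setminus0)$. The scalars $c\in K$ such that $t_i(cx_j)\in G$ for all $i\ne j$ form a ring, by~\eqref{eq:comm}. This ring contains $1$ and $\omega$, so $\SL_n(K)\le G$.

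    Write points as $(x_0,x_1,z)$ with $z\in K^{n-2}$, and let $E$ be the set of functions $g=g(z)$ such that $t_0(g)\in G$. By~\eqref{eq:comm}, this condition is equivalent to $t_1(g)\in G$, and $E$ is a $K$-vector space. For $g\in E$, formula~\eqref{eq:conj} shows that $G$ contains both elements
    \[
        [t_0(x_1^2),t_1(\pm g)]=t_0(g^2\pm2x_1g).
    \]
    Their product is $t_0(2g^2)$ and their quotient is $t_0(4x_1g)$. Since $p$ is odd, taking powers gives
    \begin{equation}\label{eq:square}
        g^2\in E\qquad\text{and}\qquad t_0(x_1g)\in G.
    \end{equation}
    As $2gh=(g+h)^2-g^2-h^2$, the space $E$ is closed under products. It contains the coordinates of $z$, hence all polynomials in $z$ without constant term. Because $K$ is finite, these are all the functions vanishing at $0$.

    Fix a non-zero $b\in K^{n-2}$, and write $\delta_a$ for the indicator function of a point $a$. Then $G$ contains
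    \[
        \sigma=t_0(x_1\delta_b(z))\qquad\text{and}\qquad\alpha=t_1(\delta_1(x_0)),
    \]
    the first by~\eqref{eq:square} and the second as a conjugate of $t_0(\delta_1(x_2))$. Both preserve the plane $\Pi=\{z=b\}$. Outside $\Pi$, the permutations $\alpha$ and $\alpha^\sigma$ coincide. Inside $\Pi$, their supports are the lines $x_0=1$ and $x_0+x_1=1$, which share exactly one point. Hence $[\alpha,\alpha^\sigma]$ is a $3$-cycle supported in $\Pi$.

    Two distinct points of $\Pi$ are linearly independent, and $\SL_n(K)$ is transitive on linearly independent pairs. So every such pair lies in the support of a $3$-cycle in $G$. The graph on $K^n\setminus0$ whose edges are the linearly independent pairs is connected. By the second fact above, these $3$-cycles generate $\Alt(K^n\setminus0)$.
\end{proof}

\noindent It remains to apply Theorem~\ref{thm:t} to a module in which every choice of the other transvections is made at once.

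\begin{coro}\label{coro:main}
    There are $V$ and $F$ such that the group $\Gamma(V,F)$, which has property (T), maps onto $\Alt(p^{nk}-1)^{\times p^{k^{d+1}}}$ for each prime $p>(1+\sqrt d)^2$ and each $k\ge1$.
\end{coro}
\begin{proof}
    Let $q=p^k$ range over the prime powers in the statement. Since $p\ge m$, the field $\F_q$ is an $R$-module. Fix $\omega_q$ with $\F_q=\F_p[\omega_q]$, and a linear identification of $\F_q$ with $\F_p^k$. Let $H_q$ be the set of maps $\F_q\to\F_q$ given by $k$ homogeneous polynomials of degree $d$ in $k$ variables over $\F_p$, zero being allowed. As $d<p$, different polynomials define different maps. Therefore, with $s=d!$,
    \[
        |H_q^s|=p^{\,d!\,k\binom{k+d-1}{d}}\ge p^{k^{d+1}}.
    \]

    Define
    \[
        V=\bigoplus_q\ \bigoplus_{\phi\in H_q^s}\F_q,
    \]
    and let $F$ consist of the $s+2$ maps $V\to V$ that operate on each component separately, and on the component indexed by $q$ and $\phi=(\phi_1,\dots,\phi_s)$ are respectively
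    \[
        y\mapsto\omega_qy,\qquad y\mapsto y^2,\qquad\phi_1,\quad\dots,\quad\phi_s.
    \]
    All these formulas send $0$ to $0$, so the maps are well defined, and they have degree at most $d$. By Theorem~\ref{thm:t}, $\Gamma=\Gamma(V,F)$ has property (T). Let $\Gamma_0\le\Gamma$ be generated by $L$ and the transvections coming from the first two maps.

    Now fix $q$, and consider the non-abelian simple group $S=\Alt(\F_q^n\setminus0)$. For each $\phi\in H_q^s$, the group $\Gamma$ preserves the copy of $\F_q^n$ in $V^n$ indexed by $\phi$. Its action there is generated by transvections fixing $0$, which are even, so it defines a homomorphism $\pi_\phi\colon\Gamma\to S$. The $\pi_\phi$ are pairwise distinct, since the last $s$ generators are sent to the $t_0(\phi_j(x_1))$. They all have the same restriction to $\Gamma_0$, and this restriction is onto by Theorem~\ref{thm:alt}.

    Given $\psi\ne\phi$, choose $g\in\Gamma$ with $\pi_\phi(g)\ne\pi_\psi(g)$. Multiplying $g$ by an element of $\Gamma_0$, we may assume $\pi_\psi(g)=1$. Thus $\pi_\phi(\ker\pi_\psi)$ is a non-trivial normal subgroup of $S$, and so equals $S$. If $\pi_\phi$ maps two normal subgroups $N,N'$ of $\Gamma$ onto $S$, then it maps $[N,N']\le N\cap N'$ onto $[S,S]=S$. Hence $\pi_\phi$ maps the finite intersection $\bigcap_{\psi\ne\phi}\ker\pi_\psi$ onto $S$. In other words, the image of
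    \[
        (\pi_\phi)_{\phi\in H_q^s}\colon\Gamma\to S^{\times|H_q^s|}
    \]
    contains every direct factor. This map is therefore onto, and we conclude by projecting to $p^{k^{d+1}}$ of the factors.
\end{proof}

Bartholdi and Kassabov ask in~\cite{bk} whether a group with property (T) can map onto $\Alt(N)^{\times f(N)}$ for infinitely many $N$, with $\log f(N)$ as large as a positive power of $N$. The argument above does not reach that range: once the ring $R$ is chosen, the condition $\lambda>0$ bounds the degree $d$, and $\log|H_q^s|$ is then only polynomial in $\log q$.

\begin{thebibliography}{99}

\bibitem{bk}
L.~Bartholdi and M.~Kassabov, \emph{Groups with property (T) and many alternating group quotients}, Groups Geom. Dyn. \textbf{19} (2025), no.~2, 647--660; arXiv:2308.14529.

\bibitem{bhv}
B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, New Mathematical Monographs, vol.~11, Cambridge University Press, 2008.

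\bibitem{bc}
M.~Ben-Or and R.~Cleve, \emph{Computing algebraic formulas using a constant number of registers}, SIAM J. Comput. \textbf{21} (1992), 54--58.

\bibitem{ck}
P.-E.~Caprace and M.~Kassabov, \emph{Tame automorphism groups of polynomial rings with property (T) and infinitely many alternating group quotients}, Trans. Amer. Math. Soc. \textbf{376} (2023), no.~11, 7983--8021.

\bibitem{dj}
J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.

\bibitem{ej}
M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{fnw}
M.~Fannes, B.~Nachtergaele and R.~F.~Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. \textbf{144} (1992), 443--490.

\bibitem{gilman}
R.~Gilman, \emph{Finite quotients of the automorphism group of a free group}, Canad. J. Math. \textbf{29} (1977), 541--551.

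\bibitem{hall}
P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{kno}
M.~Kaluba, P.~W.~Nowak and N.~Ozawa, \emph{$\Aut(F_5)$ has property (T)}, Math. Ann. \textbf{375} (2019), 1169--1191.

\bibitem{kassabov:alt}
M.~Kassabov, \emph{Symmetric groups and expander graphs}, Invent. Math. \textbf{170} (2007), 327--354.

\bibitem{kassabov:t}
M.~Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. \textbf{5} (2011), 445--477.

\bibitem{kazhdan}
D.~A.~Kazhdan, \emph{On the connection of the dual space of a group with the structure of its closed subgroups}, Funct. Anal. Appl. \textbf{1} (1967), 63--65.

\bibitem{ls}
A.~Lubotzky and Y.~Shomroni, \emph{Expansion in powers of simple groups of Lie type}, preprint (2026), arXiv:2611.21492.

\bibitem{margulis}
G.~A.~Margulis, \emph{Explicit constructions of expanders}, Problemy Peredachi Informatsii \textbf{9} (1973), no.~4, 71--80.

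\bibitem{ozawa}
N.~Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu \textbf{15} (2016), 85--90.

\end{thebibliography}

\end{document}
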